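\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\vep}{\varepsilon}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\Pvar}{P^{\w}_{\mathrm{var}}}

\begin{document}
\title[Weighted pressure for families of factors]{Weighted topological pressure for arbitrary families of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

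\begin{abstract}
Feng--Huang, Tsukamoto and Alibabaei proved variational principles for weighted sums of entropies along a chain of factor maps. We remove the assumption that the factors form a chain. We define a weighted topological pressure for any finite family of factors, show directly that it agrees with Alibabaei's pressure for chains, and prove its variational principle. The principle holds for amenable group actions, for conditional entropies, for upper semicontinuous potentials, and already for fixed open covers. We then treat all real weights on a partially ordered set of factors. For subshifts, the supremum of the weighted entropy is a limit of functions of the set of words of length $N$ exactly when every upper set has non-negative weight. For all other weights, a variational principle holds with one additional supremum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dynamical systems and entropy}

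The variational principle computes a supremum over invariant measures by counting orbits. Its weighted versions do the same for a linear combination of the entropies of several factors. All the versions known to us require these factors to be linearly ordered. In this paper we remove that requirement, and we determine what happens when some of the weights are negative.

We first fix the terminology. Throughout, $G$ is either the semigroup $\Zp=\{0,1,2,\dots\}$ or a countably infinite amenable group, and it is written multiplicatively. For $G=\Zp$ we put $F_n=\{0,\dots,n-1\}$. For a group, $(F_n)$ is any F{\o}lner sequence, so $|gF_n\triangle F_n|/|F_n|\to0$ for all $g\in G$. The letter $F$ denotes a non-empty finite subset of $G$.

By a \textbf{dynamical system} we mean a non-empty compact metric space $X$ with a left action of $G$ by continuous maps. The case $G=\Zp$ is that of a single map, which need not be invertible. A \textbf{factor map} is an equivariant continuous surjection, and a \textbf{potential} is a bounded upper semicontinuous function. We write $\M(X)$ for the Borel probability measures, $\M^G(X)$ for the invariant ones, and $h_\mu(X)$ for the entropy of $\mu\in\M^G(X)$. Put
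\[ S_Ff(x)=\sum_{g\in F}f(gx),\qquad d_F(x,y)=\max_{g\in F}d(gx,gy). \]
A set is \textbf{$(F,\vep)$-small} if its $d_F$-diameter is less than $\vep$. The least number of $(F,\vep)$-small open sets that cover a set $\Omega$ is denoted by $\#(\Omega,F,\vep)$.

\subsection{Background}

A \textbf{chain} is a sequence of factor maps
\begin{equation}\label{eq:chain}
X=X_1\xrightarrow{\ \tau_1\ }X_2\xrightarrow{\ \tau_2\ }\cdots\xrightarrow{\ \tau_{r-1}\ }X_r .
\end{equation}
For a chain we put $\pi_1=\mathrm{id}$ and $\pi_i=\tau_{i-1}\circ\cdots\circ\tau_1\colon X\to X_i$. Kenyon--Peres \cite{KP} expressed the Hausdorff dimension of a self-affine sponge as the supremum of a sum $\sum_i w_ih_{\pi_{i*}\mu}(X_i)$ along a chain. Barral--Feng \cite{BF} studied such sums for subshifts. Feng--Huang \cite{FH} proved a variational principle for general chains, using a construction modeled on Hausdorff measure. Tsukamoto \cite{Tsu} found a formula by covering numbers for $r=2$, and Alibabaei \cite{Ali} extended it to all $r$.

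The covering formula was carried over to amenable groups by Yang--Chen--Yang--Yang \cite{YCYY} for $r=2$ and by Yin--Xiao \cite{YX} for all $r$; see also \cite[\S2.1]{Wang}. Yin \cite{Yin} proved relative versions for $r=2$, and Cai \cite{Cai} localized the Feng--Huang theorem to open covers. Each of these results concerns a chain.

\subsection{The weighted topological pressure of a chain}\label{sub:chain}

We recall the definition from \cite{Ali,YX}. Let $\ba\in[0,1]^{r-1}$. For non-empty $\Omega\subset X_1$ and $\Omega'\subset X_{i+1}$, put
\begin{align*}
P^{\ba}_1(\Omega,f,F,\vep)&=\inf\sum_U e^{\sup_US_Ff},\\
P^{\ba}_{i+1}(\Omega',f,F,\vep)&=\inf\sum_U P^{\ba}_i(\tau_i^{-1}U,f,F,\vep)^{a_i}.
\end{align*}
The infima are over the finite covers of $\Omega$ and $\Omega'$, respectively, by non-empty $(F,\vep)$-small open sets $U$. Let
\[ P^{\ba}(f)=\lim_{\vep\to0}\limsup_{n\to\infty}\frac{\log P^{\ba}_r(X_r,f,F_n,\vep)}{|F_n|}. \]
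The associated probability vector $\w_{\ba}$ has the entries
\[ w_1=a_1\cdots a_{r-1},\qquad w_i=(1-a_{i-1})a_i\cdots a_{r-1}\quad(2\le i\le r). \]
The main theorem of \cite{Ali} (of \cite{YX} for groups) says that, for continuous $f$,
\begin{equation}\label{eq:Ali}
P^{\ba}(f)=\sup_{\mu\in\M^G(X)}\Big(\sum_{i=1}^rw_ih_{\pi_{i*}\mu}(X_i)+w_1\int f\,d\mu\Big).
\end{equation}

\subsection{The extension to arbitrary families}

The right-hand side of \eqref{eq:Ali} makes sense for any factor maps $\pi_i\colon X\to X_i$, but the recursion on the left needs an order. We replace the recursion by a symmetric procedure: cut $X$ into pieces, and charge each piece the weighted geometric mean of the covering numbers of its images. For $f=0$, this gives
\[ \#^{\w}(F,\vep)=\inf_{\E}\sum_{E\in\E}\ \prod_{i=1}^r\#(\pi_iE,F,\vep)^{w_i}. \]
Here and below, $\E$ ranges over the finite covers of $X$ by non-empty open sets, with no restriction on their diameters. The following is the simplest case of our main result, Theorem \ref{thm:main}.

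\begin{theorem}\label{thm:intro}
For any factor maps $\pi_i\colon X\to X_i$ $(1\le i\le r)$ and any probability vector $\w$,
\[ \lim_{\vep\to0}\limsup_{n\to\infty}\frac{\log\#^{\w}(F_n,\vep)}{|F_n|}=\sup_{\mu\in\M^G(X)}\sum_{i=1}^rw_ih_{\pi_{i*}\mu}(X_i). \]
\end{theorem}

In section \ref{sec:def} we add a potential, allow each entropy to be conditioned on a factor of its own, and state the principle for fixed open covers. For a chain, we identify the new pressure with $P^{\ba}$ without using \eqref{eq:Ali}. Thus \eqref{eq:Ali} is a special case, and its proof no longer needs zero-dimensional principal extensions. Theorems \ref{thm:cone} and \ref{thm:real} deal with real weights of both signs.

\begin{example}
Let $D=\{(1,0,0),(0,1,0),(0,0,1)\}$ and $X=D^{\Zp}$, and let $\pi_i\colon X\to\{0,1\}^{\Zp}$ read the $i$-th coordinate of each letter. None of these three maps factors through another. Take $\w=(\frac13,\frac13,\frac13)$, and put $H(t)=-t\log t-(1-t)\log(1-t)$. If the letters have $\mu$-probabilities $p_1,p_2,p_3$, then $h_{\pi_{i*}\mu}(X_i)\le H(p_i)$, with equality for Bernoulli measures. By concavity, the supremum in Theorem \ref{thm:intro} is $H(\frac13)=\log3-\frac23\log2$.

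The cover $\E=\{X\}$ gives the growth rate $\log2$, and the cover by cylinders of length $n$ gives $\log 3$. Both are too large. Sorting the points by the numbers $n_1,n_2,n_3$ of occurrences of the three letters before time $n$ gives, up to a factor depending on $\vep$,
\[ \sum_{n_1+n_2+n_3=n}\binom n{n_1}^{1/3}\binom n{n_2}^{1/3}\binom n{n_3}^{1/3}. \]
This has the correct growth rate $H(\frac13)$.
\end{example}

The main difficulty in the proof is to produce a good measure. For a chain, \cite{Tsu,Ali} write one down explicitly from the nested sums. We obtain it from the minimax theorem instead, and we turn the dual optimizer into a cover $\E$ with polynomially many pieces.

Several ingredients are borrowed. For full shifts, maxima of weighted sums of marginal entropies appear in Strassen's support functionals \cite{Str}. Cutting a finite set into few pieces whose projections behave like entropies is an idea found in \cite{ANSTV}. The duality is akin to that between entropy and Brascamp--Lieb inequalities \cite{CC}. We apply it to a conditional form of K\"orner's graph entropy \cite{Kor}, and we use the classical comparison of fractional and integral covers \cite{Lov}. A minimax argument for a single functional of K\"orner's type also occurs in Gutman--Pessil--Wang \cite[Appendix B]{GPW}. The passage to invariant measures follows Misiurewicz \cite{Mis}. Finally, local variational principles for one cover are known; see \cite{Rom,HYZ1,HY,HYZ2,LY}.

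\section{Weighted topological pressure}\label{sec:def}

\subsection{Non-negative weights}

Consider factor maps
\[ X\xrightarrow{\ \pi_i\ }X_i\xrightarrow{\ \rho_i\ }Y_i\qquad(1\le i\le r), \]
with no relation between different indices. When $Y_i$ is not mentioned, it is a point. Let $f$ be a potential on $X$, and let $w_i\ge0$ satisfy $\sum_iw_i\le1$. Define
\[ \Pvar(f)=\sup_{\mu\in\M^G(X)}\Big(\sum_{i=1}^rw_i\,h_{\pi_{i*}\mu}(X_i|Y_i)+\int f\,d\mu\Big), \]
where $h(X_i|Y_i)$ is the conditional entropy (see subsection \ref{sub:entropy}) and $0\cdot\infty=0$. This expression is homogeneous in $(\w,f)$, so the bound on $\sum_i w_i$ is only a normalization.

For $\Omega\subset X_i$, let $\#(\Omega,F,\vep\,|\,\rho_i)=\max_{y\in Y_i}\#(\Omega\cap\rho_i^{-1}y,F,\vep)$. Put
\begin{equation}\label{eq:def}
P^{\w}(f,F,\vep)=\inf_{\E}\sum_{E\in\E}e^{\sup_ES_Ff}\prod_{i=1}^r\#(\pi_iE,F,\vep\,|\,\rho_i)^{w_i}.
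\end{equation}
This is monotone in $\vep$, and we define the \textbf{$\w$-weighted topological pressure} of the family by
\[ P^{\w}(f)=\lim_{\vep\to0}\limsup_{n\to\infty}\frac{\log P^{\w}(f,F_n,\vep)}{|F_n|}. \]
If $r=1$, $w_1=1$, $\pi_1=\mathrm{id}$ and $Y_1$ is a point, then cutting each $E$ into small sets shows that \eqref{eq:def} is the usual partition function. In this case we write $P(f)$; it is the classical pressure.

\begin{theorem}\label{thm:main}
For every family of factor maps as above and every potential $f$,
\[ P^{\w}(f)=\Pvar(f). \]
The same holds with $\liminf$ in place of $\limsup$ in the definition of $P^{\w}(f)$.
\end{theorem}

We deduce this from a local statement. Covers are finite indexed families, and we put $\V_F=\bigvee_{g\in F}g^{-1}\V$. Let $\#(\Omega,\V\,|\,\rho)$ be the least $k$ such that every set $\Omega\cap\rho^{-1}y$ is covered by at most $k$ members of $\V$. Given open covers $\U_i$ of $X_i$, write $\U=(\U_i)_i$ and
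\[ P^{\w}(f,F,\U)=\inf_{\E}\sum_{E\in\E}e^{\sup_ES_Ff}\prod_{i=1}^r\#(\pi_iE,\U_{i,F}\,|\,\rho_i)^{w_i}. \]
The entropy $h_\nu(\U_i|\rho_i)$ of a cover is recalled in subsection \ref{sub:entropy}.

\begin{theorem}\label{thm:local}
For all finite open covers $\U_i$ of $X_i$,
\[ \lim_{n\to\infty}\frac{\log P^{\w}(f,F_n,\U)}{|F_n|}=\max_{\mu\in\M^G(X)}\Big(\sum_{i=1}^rw_i\,h_{\pi_{i*}\mu}(\U_i|\rho_i)+\int f\,d\mu\Big). \]
In particular, the limit exists and the maximum is attained.
\end{theorem}

Taking all $X_i=X$, we obtain a principle for $r$ arbitrary open covers of one system. The next theorem shows that Theorem \ref{thm:main} contains \eqref{eq:Ali}.

\begin{theorem}\label{thm:chain}
For a chain \eqref{eq:chain}, $\ba\in[0,1]^{r-1}$ and $\w=\w_{\ba}$, we have $P^{\ba}(f)=P^{\w}(w_1f)$ for every potential $f$.
\end{theorem}

\subsection{Real weights}

In this subsection $G=\Zp$. Let $(I,\succeq)$ be a finite partially ordered set. A \textbf{diagram over $I$} consists of factor maps $\pi_i\colon X\to X_i$ $(i\in I)$ onto systems of finite topological entropy, such that for $i\succ j$ there is a factor map $\rho_{ij}\colon X_i\to X_j$ with $\pi_j=\rho_{ij}\circ\pi_i$. For $\w\in\mathbb R^I$, we put
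\[ \Pvar(f)=\sup_{\mu\in\M^G(X)}\Big(\sum_{i\in I}w_ih_{\pi_{i*}\mu}(X_i)+\int f\,d\mu\Big). \]
A set $J\subset I$ is an \textbf{upper set} if $j\in J$ and $i\succ j$ imply $i\in J$.

To state a negative result that does not depend on a particular definition of pressure, we use subshifts. An \textbf{alphabet over $I$} is a finite set $A$ with maps $\kappa_i\colon A\to A_i$ such that $\kappa_j$ is a function of $\kappa_i$ whenever $i\succ j$. Applying $\kappa_i$ letter by letter turns every non-empty subshift $X\subset A^{\Zp}$ into a diagram over $I$. We write $h^{\w}_{\mathrm{var}}(X)$ for its $\Pvar(0)$, and $L_N(X)\subset A^N$ for its set of words of length $N$.

\begin{theorem}\label{thm:cone}
For $\w\in\mathbb R^I$, the following are equivalent.
\begin{enumerate}
\item $\sum_{i\in J}w_i\ge0$ for every upper set $J$.
\item $\w=\sum_ic_i\mathbf e_i+\sum_{i\succ j}c_{ij}(\mathbf e_i-\mathbf e_j)$ for some $c_i,c_{ij}\ge0$, where $(\mathbf e_i)$ is the standard basis.
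\item For every alphabet $A$ over $I$, there are real functions $\Phi_N$ on the subsets of $A^N$ such that $h^{\w}_{\mathrm{var}}(X)=\lim_N\Phi_N(L_N(X))$ for every subshift $X\subset A^{\Zp}$.
\item Statement {\rm(3)} holds with $\limsup$ in place of $\lim$.
\end{enumerate}
Suppose that they hold, and let $C>0$ be at least the sum of the coefficients $\boldsymbol c=(c_i,c_{ij})$. Then, for every diagram over $I$ and every potential $f$,
\begin{equation}\label{eq:cone}
\Pvar(f)=C\,P^{\boldsymbol c/C}(f/C).
\end{equation}
Here $X\to X_i\to\{\mathrm{point}\}$ carries the weight $c_i/C$, and $X\to X_i\to X_j$ carries the weight $c_{ij}/C$.
\end{theorem}

For instance, let $X_1$ and $X_2$ be incomparable factors of $X$. Then $2h(X)-h(X_1)-h(X_2)$ satisfies (1), while $h(X_1)+h(X_2)-h(X)$ does not.

When (1) fails, one additional supremum restores the variational principle. Let $w_i^+=\max(w_i,0)$. Let $\mathscr G_j$ be the set of bounded lower semicontinuous functions $g$ on $X_j$ with $P(-g)\le0$. No measure enters this definition.

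\begin{theorem}\label{thm:real}
Let $\w\in\mathbb R^I$ be arbitrary, normalized so that $\sum_iw_i^+\le1$. For every diagram over $I$ and every potential $f$,
\[ \Pvar(f)=\sup\Big\{P^{\w^+}\Big(f+\sum_{j:\,w_j<0}w_j\,g_j\circ\pi_j\Big)\ \Big|\ g_j\in\mathscr G_j\Big\}. \]
\end{theorem}

\section{Preparation}

\subsection{Basic properties and tools}

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item For $0\le a\le1$ and $x_1,\dots,x_n>0$,
\[ \Big(\sum_jx_j\Big)^a\le\sum_jx_j^a\le n^{1-a}\Big(\sum_jx_j\Big)^a. \]
\item For a probability vector $(p_j)$ and real numbers $x_j$,
\[ \sum_j(-p_j\log p_j+p_jx_j)\le\log\sum_je^{x_j}. \]
\end{enumerate}
\end{lemma}

Part (1) follows from the concavity of $t^a$, and (2) is \cite[Lemma 9.9]{Wal}. We also use the following minimax theorem.

\begin{theorem}[Fan \cite{Fan}]\label{thm:fan}
Let $K$ be a compact convex subset of a Hausdorff topological vector space, and let $Q$ be a convex set. If $\Lambda\colon K\times Q\to\mathbb R$ is concave and upper semicontinuous in the first variable and convex in the second, then $\inf_Q\max_K\Lambda=\max_K\inf_Q\Lambda$.
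\end{theorem}

The next lemma is needed only in section \ref{sec:chain}. Cutting along balls of a random radius is a standard device in metric geometry; see for example \cite{CKR}.

\begin{lemma}\label{lem:random}
Let $Z$ be a compact metric space and $\vep,\eta>0$. There are $\delta>0$ and finite open covers $\mathscr O_1,\dots,\mathscr O_M$ of $Z$ by sets of diameter less than $\vep$ such that, for every $W\subset Z$ of diameter less than $\delta$,
\[ \frac1M\sum_{s=1}^M\big|\{O\in\mathscr O_s\mid O\cap W\neq\varnothing\}\big|\le1+\eta. \]
\end{lemma}

\begin{proof}
Cover $Z$ by open balls $B(z_l,\vep/4)$, $1\le l\le L$. Take $M\ge L2^L/\eta$, radii $\vep/4\le t_1<\dots<t_M\le\vep/3$, and $0<\delta<\vep/6$ with $4\delta<t_{s+1}-t_s$ for all $s$. The balls $B(z_l,t_s)$, $1\le l\le L$, generate a partition into at most $2^L$ atoms, each of diameter at most $2\vep/3$. Let $\mathscr O_s$ consist of the open $\delta$-neighborhoods of these atoms.

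Fix $z\in W$. If the neighborhood of an atom meets $W$, then the atom meets $B(z,2\delta)$. This ball lies in a single atom unless $|d(z,z_l)-t_s|<2\delta$ for some $l$. For each $l$, this happens for at most one $s$. So the average is at most $1+L2^L/M$.
\end{proof}

\subsection{Random tilings}

In a group, $F$ is \textbf{$(K,\eta)$-invariant} if $|KF\triangle F|<\eta|F|$. We write $\lim_F$ for the limit as $F$ becomes $(K,\eta)$-invariant for larger and larger finite sets $K$ and smaller and smaller $\eta$. For $G=\Zp$, it means the limit along $(F_n)$. The Ornstein--Weiss lemma \cite[Theorem 6.1]{LW} says that $\lim_F\psi(F)/|F|$ exists if $\psi$ is non-negative, monotone and sub-additive, and $\psi(Fc)=\psi(F)$ for all $c$. For $\Zp$ we use Fekete's lemma instead.

\begin{lemma}\label{lem:tile}
Suppose that $\lim_F\psi(F)/|F|=\gamma$, and let $\eta>0$. There are a finite family $\mathscr S$ of non-empty finite subsets of $G$, numbers $\lambda_S\ge0$, and a random set $\mathscr T\subset\mathscr S\times G$ such that:
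\begin{enumerate}
\item $\psi(S)\le(\gamma+\eta)|S|$ for every $S\in\mathscr S$;
\item the sets $Sc$, $(S,c)\in\mathscr T$, are pairwise disjoint;
\item $\mathbb P\big((S,c)\in\mathscr T\big)=\lambda_S$ for all $S$ and $c$, and $\sum_S\lambda_S|S|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Zp$, take the single set $S=F_M$ with $M$ large, and let $c$ run through $t,t+M,t+2M,\dots$, where $t$ is uniform in $F_M$.

Let $G$ be a group. Downarowicz--Huczek--Zhang \cite{DHZ} proved that, for any finite $K$ and any $\eta'>0$, the group can be partitioned into right translates of finitely many $(K,\eta')$-invariant finite sets. So there is a family $\mathscr S$ satisfying (1) whose translates tile $G$. Consider the sets $\mathscr T\subset\mathscr S\times G$ such that each $g\in G$ lies in $Sc$ for exactly one $(S,c)\in\mathscr T$. They form a non-empty closed subset of $\{0,1\}^{\mathscr S\times G}$, invariant under right translations. By amenability it carries an invariant probability measure. For this measure, $\mathbb P((S,c)\in\mathscr T)$ does not depend on $c$. The expected number of tiles containing the identity is $\sum_S\lambda_S|S|$, and it equals $1$.
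\end{proof}

\subsection{Measure theoretic entropy}\label{sub:entropy}

Let $\rho\colon X\to Y$ be a continuous map between compact metric spaces and $\sigma\in\M(X)$. Partitions are finite and Borel. We write $H_\sigma(\alpha|\rho)$ for the conditional entropy of a partition $\alpha$ given the $\sigma$-algebra generated by $\rho$. For a finite open cover $\V$, let
\[ H_\sigma(\V|\rho)=\inf\{H_\sigma(\alpha|\rho)\mid\text{every atom of $\alpha$ lies in a member of $\V$}\}. \]
After merging atoms, we may assume that $\alpha=(A_V)_{V\in\V}$ with $A_V\subset V$. We omit $\rho$ when $Y$ is a point. Clearly $0\le H_\sigma(\V|\rho)\le\log|\V|$, and $H_\sigma(\,\cdot\,|\rho)$ is monotone under refinement and sub-additive under joins.

Let $Q(\V,Y)$ be the convex set of continuous maps $p=(p_V)_{V\in\V}$ from $Y$ to the strictly positive probability vectors. For such $p$, put
\[ I_p(x)=\min_{V\ni x}\big(-\log p_V(\rho x)\big). \]
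This function is bounded. It is upper semicontinuous because the sets $V$ are open.

\begin{lemma}\label{lem:formula}
We have $H_\sigma(\V|\rho)=\inf_{p\in Q(\V,Y)}\int I_p\,d\sigma$.
\end{lemma}

\begin{proof}
Fix $\alpha=(A_V)$ with $A_V\subset V$. Let $\nu=\rho_*\sigma$, and let $q_V(y)$ be the conditional probability of $A_V$ given $\rho=y$. Put
\[ J(\alpha,p)=-\sum_V\int_{A_V}\log p_V(\rho x)\,d\sigma(x)=-\int\sum_Vq_V\log p_V\,d\nu. \]
By Lemma \ref{lem:calc}(2), $J(\alpha,p)\ge-\int\sum_Vq_V\log q_V\,d\nu=H_\sigma(\alpha|\rho)$.

Choose continuous maps $q^{(k)}$ into the probability simplex that converge to $q$ almost everywhere. For $0<t<1$, the maps $p^{(k)}_V=(1-t)q_V^{(k)}+t/|\V|$ belong to $Q(\V,Y)$. Bounded convergence gives $\lim_kJ(\alpha,p^{(k)})\le H_\sigma(\alpha|\rho)-\log(1-t)$. Hence $\inf_pJ(\alpha,p)=H_\sigma(\alpha|\rho)$.

On the other hand, $\inf_\alpha J(\alpha,p)=\int I_p\,d\sigma$: assign each $x$ to the first $V$ attaining the minimum in $I_p(x)$. Exchanging the two infima proves the lemma.
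\end{proof}

\begin{lemma}\label{lem:prop}
\begin{enumerate}
\item $H_\sigma(\V|\rho)$ is concave and upper semicontinuous in $\sigma\in\M(X)$.
\item If $\pi\colon X'\to X$ is continuous and $\sigma'\in\M(X')$, then $H_{\sigma'}(\pi^{-1}\V|\rho\circ\pi)=H_{\pi_*\sigma'}(\V|\rho)$.
\item If $\rho$ is a factor map and $c\in G$, then $H_\sigma(c^{-1}\V|\rho)\le H_{c_*\sigma}(\V|\rho)$. Equality holds if $G$ is a group.
\item Let $\beta$ be a partition, and let $\sigma_B$ be the normalized restriction of $\sigma$ to an atom $B$ of positive measure. Then
\[ H_\sigma(\V|\rho)\le H_\sigma(\beta)+\sum_B\sigma(B)H_{\sigma_B}(\V|\rho). \]
\item If $E$ is open and $\sigma(E)=1$, then $H_\sigma(\V|\rho)\le\log\#(E,\V\,|\,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from Lemma \ref{lem:formula}. For (3), if $p\in Q(\V,Y)$, then $p\circ c\in Q(c^{-1}\V,Y)$ and $I_{p\circ c}=I_p\circ c$. In a group, we can also apply this to $c^{-1}$. For (4), take any $p^B\in Q(\V,Y)$ and put $p=\sum_B\sigma(B)p^B$. Then $I_p\le I_{p^B}-\log\sigma(B)$. Integrate this over $B$, sum over $B$, and take the infimum over the $p^B$.

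For (5), let $k=\#(E,\V\,|\,\rho)$. For a subfamily $\mathscr W\subset\V$ with at most $k$ members, put $Y_{\mathscr W}=Y\setminus\rho(E\setminus\bigcup\mathscr W)$. These sets cover $Y$, and they are Borel because $E\setminus\bigcup\mathscr W$ is $\sigma$-compact. Let $\mathscr W(y)$ be the first $\mathscr W$ with $y\in Y_{\mathscr W}$. Assign $x\in E$ to the first member of $\mathscr W(\rho x)$ containing it, and $x\notin E$ to the first member of $\V$ containing it. For almost every $y$, at most $k$ atoms of the resulting partition have positive conditional probability given $\rho=y$.
\end{proof}

Now let $\rho$ be a factor map and $\mu\in\M^G(X)$. Note that $\V_{Fc}=c^{-1}\V_F$. By Lemma \ref{lem:prop}(3) and sub-additivity, the limit
\[ h_\mu(\V|\rho)=\lim_F\frac{H_\mu(\V_F|\rho)}{|F|} \]
exists. The same formula defines $h_\mu(\alpha|\rho)$ for a partition $\alpha$. The \textbf{conditional entropy} is $h_\mu(X|Y)=\sup_\alpha h_\mu(\alpha|\rho)$. It equals $h_\mu(X)$ when $Y$ is a point. The following fact is known (cf.\ \cite{Rom,HYZ1}), and we include its short proof.

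\begin{lemma}\label{lem:sup}
We have $h_\mu(X|Y)=\sup_{\V}h_\mu(\V|\rho)$, where $\V$ ranges over the finite open covers.
\end{lemma}

\begin{proof}
If $\alpha$ refines $\V$, then $h_\mu(\V|\rho)\le h_\mu(\alpha|\rho)$. Conversely, let $\alpha=\{A_1,\dots,A_m\}$ and $0<t<1/2$. Choose compact sets $C_j\subset A_j$ such that $C_0=X\setminus\bigcup_{j\ge1}C_j$ has measure at most $t$. The sets $C_0\cup C_j$ $(1\le j\le m)$ form an open cover $\V$.

Let $\beta$ be a partition refining $\V_F$, and let $g\in F$. For each $B\in\beta$ there is $j$ with $gB\subset C_0\cup C_j$. So the atom of $\beta$ containing $x$ predicts the atom of $\alpha$ containing $gx$, with an error only when $gx\in C_0$. By Fano's inequality,
\[ H_\mu(g^{-1}\alpha|\beta)\le\theta(t):=-t\log t-(1-t)\log(1-t)+t\log m. \]
Thus $H_\mu(\alpha_F|\rho)\le H_\mu(\beta|\rho)+|F|\theta(t)$, and so $h_\mu(\alpha|\rho)\le h_\mu(\V|\rho)+\theta(t)$. Let $t\to0$.
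\end{proof}

\section{\texorpdfstring{Proof of $P^{\w}(f)\le\Pvar(f)$}{Proof of the upper bound}}\label{sec:upper}

Fix finite open covers $\U_i$, each with at most $m$ members. Replacing $\U_i$ by $\pi_i^{-1}\U_i$ and $\rho_i$ by $\rho_i\circ\pi_i$ changes neither the covering numbers nor, by Lemma \ref{lem:prop}(2), the entropies in Theorem \ref{thm:local}. So in Propositions \ref{prop:upper} and \ref{prop:lower} we may assume that $X_i=X$ and $\pi_i=\mathrm{id}$. For $\sigma\in\M(X)$, not necessarily invariant, put
\begin{equation}\label{eq:phi}
\phi_F(\sigma)=\sum_{i=1}^rw_iH_\sigma(\U_{i,F}|\rho_i)+\int S_Ff\,d\sigma.
\end{equation}
This function is concave and upper semicontinuous, so it attains its maximum. The following estimate is the key step.

\begin{proposition}\label{prop:upper}
For every $F$,
\[ \log P^{\w}(f,F,\U)\le\max_{\sigma\in\M(X)}\phi_F(\sigma)+(r+1)\log(m|F|+2)+3. \]
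\end{proposition}

\begin{proof}
Write $\Phi=\max\phi_F$, $L=m|F|+2$ and $\V_i=\U_{i,F}$. Let $Q=\prod_iQ(\V_i,Y_i)$. For $p=(p_1,\dots,p_r)\in Q$, put
\[ \ell_i^p(x)=-\log\sum_{V\in\V_i,\ V\ni x}p_{i,V}(\rho_ix). \]
As a function of $x$, this is non-negative, bounded and upper semicontinuous, and $\ell^p_i\le I_{p_i}$. As a function of $p$, it is convex. Hence Theorem \ref{thm:fan} applies to
\[ \Lambda(\sigma,p)=\int\Big(S_Ff+\sum_iw_i\ell^p_i\Big)d\sigma \]
on $\M(X)\times Q$. By Lemma \ref{lem:formula}, $\inf_p\Lambda(\sigma,p)\le\phi_F(\sigma)\le\Phi$ for every $\sigma$. So there is a single $p$ with $\Lambda(\delta_x,p)<\Phi+1$ for all $x\in X$.

Replace each $p_i$ by its average with the uniform probability vector. This raises $\ell_i^p$ by at most $\log2$. Since $|\V_i|\le m^{|F|}$, the new functions $\ell_i=\ell_i^p$ satisfy
\begin{equation}\label{eq:dual}
S_Ff+\sum_iw_i\ell_i<\Phi+2,\qquad0\le\ell_i\le\log(2m^{|F|})\le L-1
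\end{equation}
everywhere on $X$. For $k\in\{1,\dots,L\}^r$, let
\[ E_k=\Big\{x\in X\ \Big|\ \ell_i(x)<k_i\text{ for all $i$, and }S_Ff(x)<\Phi+3-\sum_iw_ik_i\Big\}. \]
These sets are open by upper semicontinuity. They cover $X$: by \eqref{eq:dual} and $\sum_i w_i\le1$, a point $x$ lies in $E_k$ for $k_i=\lfloor\ell_i(x)\rfloor+1$.

We claim that
\begin{equation}\label{eq:round}
\#(E_k,\V_i\,|\,\rho_i)\le Le^{k_i}.
\end{equation}
Fix $y\in Y_i$, and draw $\lceil(L-1)e^{k_i}\rceil\le Le^{k_i}$ members of $\V_i$ independently with the law $p_i(y)$. A point $x\in E_k\cap\rho_i^{-1}y$ lies in each of them with probability $e^{-\ell_i(x)}>e^{-k_i}$. So it is left uncovered with probability at most $e^{-(L-1)}$. Whether $x$ is covered depends only on which of the sets $g^{-1}U$ $(g\in F,\ U\in\U_i)$ contain $x$, and there are at most $2^{m|F|}$ such patterns. Since $2^{m|F|}e^{-(L-1)}<1$, some outcome covers all of $E_k\cap\rho_i^{-1}y$. This proves \eqref{eq:round}.

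Each non-empty $E_k$ therefore contributes at most
\[ e^{\Phi+3-\sum_iw_ik_i}\prod_i(Le^{k_i})^{w_i}\le Le^{\Phi+3} \]
to the sum defining $P^{\w}(f,F,\U)$. There are at most $L^r$ of these sets.
\end{proof}

We next pass to invariant measures. We state this step abstractly because it is used again in section \ref{sec:real}.

\begin{proposition}\label{prop:average}
Let $\phi_F\colon\M(X)\to\mathbb R$ be concave upper semicontinuous functions such that:
\begin{enumerate}
\item $|\phi_F|\le C|F|$ for a constant $C$;
\item $\phi_{F\cup F'}\le\phi_F+\phi_{F'}$ for disjoint $F$ and $F'$;
\item $\phi_{Fc}(\sigma)\le\phi_F(c_*\sigma)$ for all $c\in G$ and $\sigma\in\M(X)$;
\item $\phi(\mu)=\lim_F\phi_F(\mu)/|F|$ exists for every $\mu\in\M^G(X)$.
\end{enumerate}
Then
\[ \lim_{n\to\infty}\frac1{|F_n|}\max_{\sigma\in\M(X)}\phi_{F_n}(\sigma)=\max_{\mu\in\M^G(X)}\phi(\mu). \]
\end{proposition}

\begin{proof}
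By (4), the lower limit of the left-hand side is at least $\sup\phi$. So it suffices to find an invariant $\mu$ for which $\phi(\mu)$ is at least the upper limit. Let $\sigma_n$ maximize $\phi_{F_n}$, and put $\mu_n=|F_n|^{-1}\sum_{c\in F_n}c_*\sigma_n$. Pass to a subsequence that realizes the upper limit and along which $\mu_n$ converges to some $\mu$. By the F{\o}lner property, $\mu$ is invariant.

Let $\eta>0$, and apply Lemma \ref{lem:tile} to $\psi(F)=\phi_F(\mu)$. Let $F_n^\circ$ be the set of $c\in F_n$ with $Sc\subset F_n$ for all $S\in\mathscr S$, and let $b_n=|F_n\setminus F_n^\circ|$. Then $b_n/|F_n|\to0$. The tiles $Sc$ with $(S,c)\in\mathscr T$ and $c\in F_n^\circ$ are disjoint subsets of $F_n$. The rest $R$ of $F_n$ has expected size $|F_n|-|F_n^\circ|\sum_S\lambda_S|S|=b_n$. By (1)--(3),
\[ \phi_{F_n}(\sigma_n)\le\sum_{(S,c)\in\mathscr T,\ c\in F_n^\circ}\phi_S(c_*\sigma_n)+C|R|. \]
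Take expectations, insert the terms with $c\in F_n\setminus F_n^\circ$ by means of (1), and use concavity:
\begin{align*}
\phi_{F_n}(\sigma_n)&\le\sum_S\lambda_S\sum_{c\in F_n}\phi_S(c_*\sigma_n)+2Cb_n\\
&\le|F_n|\sum_S\lambda_S\phi_S(\mu_n)+2Cb_n.
\end{align*}
By upper semicontinuity,
\[ \limsup_{n\to\infty}\frac{\phi_{F_n}(\sigma_n)}{|F_n|}\le\sum_S\lambda_S\phi_S(\mu)\le\phi(\mu)+\eta. \]
The measure $\mu$ does not depend on $\eta$, so we can let $\eta\to0$.
\end{proof}

By subsection \ref{sub:entropy}, the functions \eqref{eq:phi} satisfy these hypotheses with $C=\log m+\sup|f|$. Returning to the original notation, we have
\begin{equation}\label{eq:philimit}
\lim_{n\to\infty}\frac{\max\phi_{F_n}}{|F_n|}=\max_{\mu\in\M^G(X)}\Big(\sum_iw_ih_{\pi_{i*}\mu}(\U_i|\rho_i)+\int f\,d\mu\Big).
\end{equation}
Given $\vep>0$, choose covers $\U_i$ of $X_i$ by open sets of diameter less than $\vep$. The members of $\U_{i,F}$ are $(F,\vep)$-small, so
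\begin{equation}\label{eq:small}
P^{\w}(f,F,\vep)\le P^{\w}(f,F,\U).
\end{equation}
Since $|F_n|\to\infty$, Proposition \ref{prop:upper}, \eqref{eq:philimit} and Lemma \ref{lem:sup} now give $P^{\w}(f)\le\Pvar(f)$.

\section{\texorpdfstring{Proof of $\Pvar(f)\le P^{\w}(f)$}{Proof of the lower bound}}

In this direction the estimate has no error term.

\begin{proposition}\label{prop:lower}
For every $F$ and every $\sigma\in\M(X)$, the function \eqref{eq:phi} satisfies $\phi_F(\sigma)\le\log P^{\w}(f,F,\U)$.
\end{proposition}

\begin{proof}
Given $\E$, choose a partition $\beta=(B_E)_{E\in\E}$ with $B_E\subset E$. By Lemma \ref{lem:prop}(4) and (5), and since $\sum_iw_i\le1$,
\[ \phi_F(\sigma)\le H_\sigma(\beta)+\sum_E\sigma(B_E)\Big(\sup_ES_Ff+\sum_iw_i\log\#(E,\U_{i,F}\,|\,\rho_i)\Big). \]
Apply Lemma \ref{lem:calc}(2) and take the infimum over $\E$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:local} and \ref{thm:main}]
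Propositions \ref{prop:upper} and \ref{prop:lower} show that
\[ \log P^{\w}(f,F_n,\U)=\max\phi_{F_n}+O(\log|F_n|). \]
Together with \eqref{eq:philimit}, this proves Theorem \ref{thm:local}.

Given open covers $\U_i$, let $\vep$ be a common Lebesgue number for them. Every $(F,\vep)$-small subset of $X_i$ lies in a member of $\U_{i,F}$, so $P^{\w}(f,F,\U)\le P^{\w}(f,F,\vep)$. Hence, for every invariant $\mu$,
\[ \sum_iw_ih_{\pi_{i*}\mu}(\U_i|\rho_i)+\int f\,d\mu\le\lim_{\vep\to0}\liminf_{n\to\infty}\frac{\log P^{\w}(f,F_n,\vep)}{|F_n|}. \]
Take the supremum over each $\U_i$, using Lemma \ref{lem:sup}, and then over $\mu$. Combined with section \ref{sec:upper}, this proves Theorem \ref{thm:main}.
\end{proof}

\section{The case of a chain}\label{sec:chain}

We prove Theorem \ref{thm:chain} by comparing the two partition functions for each $F$. We abbreviate $P^{\ba}_i(\Omega,f,F,\vep)$ to $P_i(\Omega)$.

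\subsection{\texorpdfstring{Proof of $P^{\w}(w_1f)\le P^{\ba}(f)$}{The first inequality}}

Fix open covers $\U_i$ of $X_i$ with a common Lebesgue number $\vep$, and put $\V_i=\pi_i^{-1}\U_{i,F}$. Define functions on $\M(X)$ by
\[ \psi_1(\sigma)=H_\sigma(\V_1)+\int S_Ff\,d\sigma,\qquad\psi_{i+1}(\sigma)=a_i\psi_i(\sigma)+(1-a_i)H_\sigma(\V_{i+1}). \]
Then $\psi_r$ is the function \eqref{eq:phi} for the weight $\w_{\ba}$ and the potential $w_1f$. We show by induction on $i$ that
\begin{equation}\label{eq:induct}
\psi_i(\sigma)\le\log P_i(\Omega)\qquad\text{if $\Omega\subset X_i$ is open and $\sigma(\pi_i^{-1}\Omega)=1$.}
\end{equation}
Take a finite cover of $\Omega$ by non-empty $(F,\vep)$-small open sets $U$. Choose disjoint Borel sets $B_U\subset\pi_i^{-1}U$ of total measure $1$, and write $\beta=(B_U)$. Each $B_U$ lies in a member of $\V_i$, so $H_\sigma(\V_i)\le H_\sigma(\beta)$. For $i=1$, this gives
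\[ \psi_1(\sigma)\le H_\sigma(\beta)+\sum_U\sigma(B_U)\sup_US_Ff. \]
Let $i\ge2$. The entropies in $\psi_{i-1}$ have non-negative coefficients with sum $1$. So Lemma \ref{lem:prop}(4) gives $\psi_{i-1}(\sigma)\le H_\sigma(\beta)+\sum_U\sigma(B_U)\psi_{i-1}(\sigma_{B_U})$. By the induction hypothesis for the sets $\tau_{i-1}^{-1}U$,
\[ \psi_i(\sigma)\le H_\sigma(\beta)+\sum_U\sigma(B_U)\,a_{i-1}\log P_{i-1}(\tau_{i-1}^{-1}U). \]
In both cases, Lemma \ref{lem:calc}(2) and the infimum over the covers yield \eqref{eq:induct}.

By \eqref{eq:induct} for $\Omega=X_r$ and Proposition \ref{prop:upper},
\[ P^{\w}(w_1f,F,\U)\le e^3(m|F|+2)^{r+1}P_r(X_r). \]
The covers $\U_i$ are arbitrary, so \eqref{eq:small} gives $P^{\w}(w_1f)\le P^{\ba}(f)$.

\subsection{\texorpdfstring{Proof of $P^{\ba}(f)\le P^{\w}(w_1f)$}{The second inequality}}

Fix $\vep,\eta>0$. Apply Lemma \ref{lem:random} to each $X_j$, obtaining a number $\delta_j$ and a list of covers. Choose $\delta>0$ so that, for all $i\le j$, every subset of $X_i$ of diameter less than $\delta$ has an image in $X_j$ of diameter less than $\delta_j$. We will show that, for every $F$,
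\begin{equation}\label{eq:compare}
P_r(X_r)\le(1+\eta)^{r|F|}P^{\w}(w_1f,F,\delta).
\end{equation}
Since $\vep$ and $\eta$ are arbitrary, this will finish the proof.

For each $j$ and each $g\in F$, choose a cover $\mathscr O^{j,g}$ from the list for $X_j$, uniformly and independently. Let $X_{r+1}$ be a point, $\tau_r$ the constant map and $\D_{r+1}=\{X_{r+1}\}$. For $i=r,\dots,1$, define indexed open covers of $X_i$ by
\[ \mathscr C_i=\bigvee_{g\in F}g^{-1}\mathscr O^{i,g},\qquad\D_i=\mathscr C_i\vee\tau_i^{-1}\D_{i+1}. \]
For $D\in\D_{i+1}$, let $\D_i(D)$ be the family of sets $C\cap\tau_i^{-1}D$ with $C\in\mathscr C_i$. Its members are $(F,\vep)$-small, and their union is $\tau_i^{-1}D$.

Let $n_i(\Omega)$ be the number of members of $\D_i$ that meet $\Omega\subset X_i$. For any $W\subset X_i$, the number $n_i(W)$ is at most the product, over $i\le j\le r$ and $g\in F$, of the number of members of $\mathscr O^{j,g}$ meeting the image of $gW$ in $X_j$. These factors are independent. If $W$ is $(F,\delta)$-small, each has mean at most $1+\eta$. Hence
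\begin{equation}\label{eq:mean}
\mathbb E\,n_i(\Omega)\le(1+\eta)^{r|F|}\,\#(\Omega,F,\delta).
\end{equation}

Fix a cover $\E$ of $X$. For $E\in\E$, $1\le i\le r$ and $D\in\D_i$, put $Z_E(D)=0$ if $D\cap\pi_iE=\varnothing$. Otherwise put
\[ Z_E(D)=e^{\sup_ES_Ff}\quad(i=1),\qquad Z_E(D)=\Big(\sum_{D'\in\D_{i-1}(D)}Z_E(D')\Big)^{a_{i-1}}\quad(i\ge2). \]
The sum in parentheses is positive exactly when $D$ meets $\pi_iE$. We claim that, for $1\le i\le r$ and every non-empty $D\in\D_{i+1}$,
\begin{equation}\label{eq:tree}
P_i(\tau_i^{-1}D)\le\sum_{E\in\E}\ \sum_{D'\in\D_i(D)}Z_E(D').
\end{equation}
For $i=1$, cover $\tau_1^{-1}D$ by the non-empty sets $D'\cap E$. For $i\ge2$, cover $\tau_i^{-1}D$ by the non-empty sets $D'\in\D_i(D)$. The claim for $i-1$ and the first inequality in Lemma \ref{lem:calc}(1) give $P_{i-1}(\tau_{i-1}^{-1}D')^{a_{i-1}}\le\sum_EZ_E(D')$. Summing over $D'$ proves \eqref{eq:tree}.

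Put $\Sigma_i(E)=\sum_{D\in\D_i}Z_E(D)$. Then $\Sigma_1(E)=e^{\sup_ES_Ff}n_1(E)$. The second inequality in Lemma \ref{lem:calc}(1) gives
\[ \Sigma_{i+1}(E)\le n_{i+1}(\pi_{i+1}E)^{1-a_i}\,\Sigma_i(E)^{a_i}\qquad(1\le i<r). \]
Iterating this and using \eqref{eq:tree} for $i=r$, we obtain
\[ P_r(X_r)\le\sum_{E\in\E}\Sigma_r(E)\le\sum_{E\in\E}e^{w_1\sup_ES_Ff}\prod_{i=1}^rn_i(\pi_iE)^{w_i}. \]
The left-hand side is not random. Take expectations, and use H\"older's inequality $\mathbb E\prod_in_i^{w_i}\le\prod_i(\mathbb En_i)^{w_i}$ together with \eqref{eq:mean}. The infimum over $\E$ gives \eqref{eq:compare}. This proves Theorem \ref{thm:chain}. \qed

\section{Weights of both signs}\label{sec:real}

In this section $G=\Zp$.

\subsection{Proof of Theorem \ref{thm:cone}}

(1)$\Rightarrow$(2). If (2) fails, Farkas' lemma gives $h\in\mathbb R^I$ with $h_i\ge0$ for all $i$, with $h_i\ge h_j$ for $i\succ j$, and with $\sum_iw_ih_i<0$. But each set $\{i\mid h_i>t\}$ is an upper set, so (1) gives
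\[ \sum_iw_ih_i=\int_0^\infty\sum_{i:\,h_i>t}w_i\;dt\ge0. \]

(2)$\Rightarrow$\eqref{eq:cone}. The entropies are finite, so the Abramov--Rokhlin formula (see \cite[Lemma 3.1]{LedW}) gives $h_{\pi_{i*}\mu}(X_i|X_j)=h_{\pi_{i*}\mu}(X_i)-h_{\pi_{j*}\mu}(X_j)$ for $i\succ j$. Hence
\[ \sum_iw_ih_{\pi_{i*}\mu}(X_i)=\sum_ic_ih_{\pi_{i*}\mu}(X_i)+\sum_{i\succ j}c_{ij}h_{\pi_{i*}\mu}(X_i|X_j), \]
and Theorem \ref{thm:main} applies.

(2)$\Rightarrow$(3). Let $X$ be a subshift, and let $\alpha_i$ be its partition according to $\kappa_i(x_0)$. Put
\[ \phi_F(\sigma)=\sum_iw_iH_\sigma(\alpha_{i,F})=\sum_ic_iH_\sigma(\alpha_{i,F})+\sum_{i\succ j}c_{ij}H_\sigma(\alpha_{i,F}|\alpha_{j,F}). \]
The first expression shows that $\phi_F$ is continuous and satisfies hypotheses (1), (3) and (4) of Proposition \ref{prop:average}, with $\phi(\mu)=\sum_iw_ih_{\pi_{i*}\mu}(X_i)$. The second shows that it is concave in $\sigma$ and sub-additive in $F$. Hence $\frac1N\max\phi_{F_N}\to h^{\w}_{\mathrm{var}}(X)$. The maximum is in effect taken over the probability vectors on $L_N(X)$, so it is a function of this set.

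(3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(1). Suppose that an upper set $J$ has total weight $s<0$. By Hahn--Katznelson \cite{HK}, there is a uniquely ergodic subshift $Y\subset B^{\Zp}$ over a finite alphabet with entropy $h>0$. Let $A=B\sqcup\{*\}$. Let $\kappa_i$ be the identity for $i\in J$ and a constant map for $i\notin J$. This is an alphabet over $I$ because $J$ is an upper set. For every subshift $X$,
\[ h^{\w}_{\mathrm{var}}(X)=s\inf_{\mu\in\M^G(X)}h_\mu(X). \]

Let $\mathbb N=\{1,2,\dots\}$, and consider the compact metrizable space $\mathscr K=(\mathbb N\cup\{\infty\})^{\mathbb N}$. For $k=(k_n)\in\mathscr K$, call a finite word over $A$ \emph{$k$-good} if it has the following two properties.
\begin{itemize}
\item Each of its subwords without $*$ occurs in $Y$.
\item If $*$ occurs at least twice, then the positions of $*$ form an arithmetic progression, which has at most $k_n$ terms if its difference is $n$.
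\end{itemize}
Let $X(k)$ be the subshift of sequences all of whose finite subwords are $k$-good. Subwords of good words are good. Every good word is the beginning of a point of $X(k)$, since the part after its last $*$ can be continued to a point of $Y$. So $L_N(X(k))$ is the set of good words of length $N$. It depends only on the numbers $\min(k_n,N)$ for $n<N$, and hence it is a locally constant function of $k$.

Suppose that all $k_n$ are finite. Then every point of $X(k)$ contains finitely many symbols $*$, because the first two of them determine $n$. By Poincar\'e recurrence, every invariant measure is carried by $Y$. Thus $h^{\w}_{\mathrm{var}}(X(k))=sh<0$.

Suppose instead that $k_n=\infty$ for some $n$. Then $X(k)$ contains the periodic point ${*}u{*}u\cdots$, where $u$ is any word of $Y$ of length $n-1$. Thus $h^{\w}_{\mathrm{var}}(X(k))=0$.

If (4) held, we would therefore have
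\[ \mathscr K\setminus\mathbb N^{\mathbb N}=\bigcap_{M\ge1}\ \bigcup_{N\ge M}\big\{k\in\mathscr K\ \big|\ \Phi_N(L_N(X(k)))>-1/M\big\}. \]
The left-hand side is dense, and the right-hand side is a $G_\delta$ set. But $\mathbb N^{\mathbb N}$ is also a dense $G_\delta$ subset of $\mathscr K$. This contradicts Baire's theorem. \qed

\subsection{Proof of Theorem \ref{thm:real}}

By Theorem \ref{thm:main} with $r=1$, a bounded lower semicontinuous function $g$ belongs to $\mathscr G_j$ if and only if $h_\nu(X_j)\le\int g\,d\nu$ for all $\nu\in\M^G(X_j)$. We claim that, for every such $\nu$,
\begin{equation}\label{eq:legendre}
h_\nu(X_j)=\inf_{g\in\mathscr G_j}\int g\,d\nu.
\end{equation}
Put $b(y)=h_{\nu_y}(X_j)$ if $y\in X_j$ is generic for an ergodic measure $\nu_y$, and $b(y)=0$ otherwise. This is a bounded Borel function. By the ergodic decomposition of entropy \cite[Theorem 8.4]{Wal}, $\int b\,d\nu'=h_{\nu'}(X_j)$ for every invariant $\nu'$. Given $\nu$ and $\eta>0$, the Vitali--Carath\'eodory theorem \cite[Theorem 2.25]{Rud} provides a lower semicontinuous $g\ge b$ with $\int g\,d\nu\le\int b\,d\nu+\eta$. Replacing $g$ by $\min(g,\sup b)$ makes it bounded. Then $g\in\mathscr G_j$, which proves \eqref{eq:legendre}.

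For $g_j\in\mathscr G_j$, the function $f+\sum_{w_j<0}w_j\,g_j\circ\pi_j$ is a potential. By Theorem \ref{thm:main}, its $\w^+$-weighted pressure is
\[ \sup_{\mu\in\M^G(X)}\Big(\sum_{w_i\ge0}w_ih_{\pi_{i*}\mu}(X_i)+\sum_{w_j<0}w_j\int g_j\,d(\pi_{j*}\mu)+\int f\,d\mu\Big). \]
Take the supremum over the $g_j$, exchange the two suprema, and apply \eqref{eq:legendre}. The result is $\Pvar(f)$. \qed

\end{document}
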